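\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,array}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{rmk}{Remark}
\newcommand{\Zol}{\.Zo{\l}\k{a}dek}
\usepackage[T1]{fontenc}

\begin{document}
\begin{frontmatter}

\title{Eleven small limit cycles in \Zol's cubic system\\ without computing focus values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Yu showed, by a computer calculation of focus values, that \Zol's
cubic Darboux center produces eleven small limit cycles under perturbations of
$7$th order. In this paper, we prove this by hand, for all admissible values of
the parameter. One polynomial identity supplies a perturbation which is
integrable through order six. The $7$th-order Melnikov function is then a
combination of twelve first-order integrals, whose independence is read off
from twelve leading terms. The same method shows that order seven is necessary
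and that no cubic perturbation gives more than eleven small limit cycles, as
Tian and Yu conjectured.
\end{abstract}

\begin{keyword}
Limit cycle \sep Darboux integral \sep Melnikov function \sep Cyclicity
\MSC 34C07 \sep 34C23
\end{keyword}
\end{frontmatter}

\section{Introduction}

The second part of Hilbert's 16th problem concerns the number of limit cycles of
planar polynomial systems of a given degree. Its local version asks how many
limit cycles can bifurcate from one elementary center or focus. For quadratic
systems the answer is three~\cite{Bautin}. For cubic systems, computer algebra
has produced examples with eleven~\cite{Christopher} and with
twelve~\cite{YuTian,GGT,Torregrosa}; see also~\cite{GT} for high-order expansions
at known cubic centers.

The first example proposed for eleven was \Zol's system~\cite{Zoladek}
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=a+\tfrac52x+xy+x^3+\textstyle\sum_{k=1}^n\varepsilon^kp_k(x,y),\\
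\dot y&=-2ax+2y-3x^2+4y^2-ax^3+6x^2y+\textstyle\sum_{k=1}^n\varepsilon^kq_k(x,y),
\end{aligned}
\end{equation}
where $p_k,q_k$ are real polynomials of degree at most three. Throughout the
paper, $a<-2^{5/4}$ is fixed. For $\varepsilon=0$ the system has a center at
${\rm E_0}=(-\frac a2,-\frac{a^2+2}4)$ and the first integral $F^5/G^4$, where
\[
F=x^4+4x^2+4y,\qquad G=x^5+5x^3+5xy+\tfrac52x+a .
\]
The argument of~\cite{Zoladek} used twelve integrals and perturbations of second
order. Yu and Han~\cite{YuHan} found only nine limit cycles at that order, and
Tian and Yu~\cite{TY16} found a linear dependence among the integrals. \Zol{}
published a corrected proof in~\cite{Zoladek2}, which we have not been able to
consult and do not use. In~\cite{TY17}, Tian and Yu computed the focus values of
\eqref{sys} order by order in $\varepsilon$ and obtained eleven limit cycles at
order $\varepsilon^7$. They found no more in calculations reaching order
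$\varepsilon^{39}$, and conjectured that eleven is the maximum.

We prove their existence theorem (Theorem~\ref{main}) without focus values and
without any Melnikov formula beyond the first. We also prove the conjecture, and
the minimality of order seven (Theorem~\ref{upper}).

Several ideas come from earlier work. The plan of finding twelve independent
integrals is \Zol's, and most of our ten cubic forms occur in his list. Deforming
$F$ and $G$ to obtain approximate first integrals is done in~\cite{TY16,TY17},
and so is the removal of parameters by affine changes in~\cite{TY17}. Here the
deformation is made first, in closed form, and its error terms produce the last
two limit cycles. We write it in the flat coordinates of the $A_3$ singularity,
familiar from~\cite{DVV}. The symmetry argument of Section~\ref{s:ind} is modeled
on Cherkas' treatment of Li\'enard centers; see~\cite{CL}.

Section~2 recalls the first-order formula and gives the basic identity.
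Section~3 completes the proof that eleven limit cycles exist. Section~4, which is
not needed for that proof, contains the upper bounds, and Section~5 concludes the
paper.

\section{Preliminaries}

We take $y-\frac12$ as the new $y$, and identify a system with the form
$\dot x\,dy-\dot y\,dx$. The unperturbed system $X_0$ becomes
\[
\dot x=x^3+xy+3x+a,\qquad \dot y=4y^2+6x^2y+6y+2-a(x^3+2x),
\]
and its form is $\omega_0=\frac14G\,dF-\frac15F\,dG$. From now on a dot denotes
the derivative along $X_0$. With $\eta=y+x^2+1$ and $b=2x+a$, we have
\begin{equation}\label{eta}
\begin{gathered}
\dot x=x\eta+b,\qquad \dot\eta=4\eta^2-2\eta-x^3b,\\
F=x^4+4\eta-2,\qquad G=x(F+\eta)+b,\qquad \dot F=4\eta F .
\end{gathered}
\end{equation}
Both $x$ and $F$ are positive at ${\rm E_0}$. We use the first integral
$K=GF^{-5/4}$, for which $dK=-5F^{-9/4}\omega_0$. In the coordinates $\xi=1/x$
and $z=xF^{-1/4}$,
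\begin{equation}\label{sep}
K=\tfrac54z+\big(T(\xi)-\tfrac14\big)z^5,\qquad T(\xi)=\tfrac52\xi^4+a\xi^5 .
\end{equation}
The polynomial $T$ vanishes at $0$ and at $\xi_1=-5/(2a)$. Its only critical point
in between is a nondegenerate maximum $T_0=8/a^4<\frac14$, at $\xi=-2/a$. Hence
$T=T_0-\zeta^2$ defines an increasing analytic coordinate
$\zeta\in(-\sqrt{T_0},\sqrt{T_0})$ on $(0,\xi_1)$. The center is the point
$\zeta=0$, $z^4=1/(1-4T_0)$, where $K$ has a nondegenerate maximum $h_0$. For a
polynomial form $\vartheta$, put
\[
I_\vartheta(h)=\oint_{K=h}F^{-9/4}\vartheta ,
\]
the integral being taken along the small oval around ${\rm E_0}$ in the direction
of the flow. This function is analytic at $h_0$ and vanishes there.

We recall some standard facts (see, e.g., \cite{CL,Roussarie}). Let $\omega$ be a
form of degree at most $8$ close to $\omega_0$. Let $d(r,\omega)$ be its
displacement function on the horizontal line through its equilibrium near
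${\rm E_0}$, with $r$ the signed distance from that equilibrium. Then $d$ is
analytic in $(r,\omega)$ near $(0,\omega_0)$, and $d(0,\omega)=0$. Each small limit
cycle gives one positive and one negative zero of $d$. By the
Poincar\'e--Pontryagin formula, the derivative of $d$ at $\omega_0$ in the
direction $\vartheta$ is
\[
\Phi_\vartheta(r)=5I_\vartheta(k(r))/k'(r),\qquad k(r)=K({\rm E_0}+(r,0)).
\]
If a form $\Omega$ close to $\omega_0$ has a center near ${\rm E_0}$, then
$d(\cdot,\Omega)\equiv0$, and Taylor's formula gives
\begin{equation}\label{PP}
d(r,\Omega+\vartheta)=\Phi_\vartheta(r)
+O\big(\|\vartheta\|(\|\vartheta\|+\|\Omega-\omega_0\|)\big),
\end{equation}
uniformly on a complex disc around $r=0$.

The forms $\Omega$ will come from the following polynomials in $x,P,Q,R$:
\begin{gather*}
\mathcal F=x^4+4Px^2+4Qx+4R+2P^2,\\
\mathcal G=x^5+5Px^3+5Qx^2+5(R+P^2)x+5PQ+a .
\end{gather*}
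Here $\mathcal G-a$ is the polynomial part of $\mathcal F^{5/4}$ at $x=\infty$.
For $(P,Q,R)=(1,0,y)$ we recover $F$ and $G$. Put $L_2=x^2+2P$,
$L_3=x^3+3Px+3Q$, and
\[
A=PR+\tfrac12Q^2,\qquad B=QR-QP^2,\qquad C=\tfrac12R^2-PQ^2+\tfrac14P^4 .
\]
Then $\Omega:=\frac14\mathcal G\,d\mathcal F-\frac15\mathcal F\,d\mathcal G$
satisfies
\begin{equation}\label{id}
\begin{split}
\Omega=\tfrac a4\,d\mathcal F&+(L_3\,dA-2A\,dL_3)\\
&+(L_2\,dB-\tfrac72B\,dL_2)+(x\,dC-8C\,dx).
\end{split}
\end{equation}
To check this identity, one compares the four coefficients listed in Appendix~A.

\section{Existence of $11$ limit cycles in system \eqref{sys}}

\subsection{A cubic system close to an integrable one}\label{s:cub}

Substitute in \eqref{id}
\begin{gather*}
P=1+P_1y+P_2y^2,\qquad Q=vy+Q_2y^2+Q_3y^3,\\
R=y+cy^2+R_3y^3+R_4y^4,
\end{gather*}
where the eight coefficients are small. The resulting planar form $\Omega$ has
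degree at most $8$. It has a center near ${\rm E_0}$, because its first integral
$\mathcal G\mathcal F^{-5/4}$ is close to $K$ and so has a nondegenerate maximum.

Now $A,B,C$ are polynomials in $y$ of degrees at most $6,7,8$. Denote their
coefficients by $A_j,B_j,C_j$. Since $\mathcal F,L_3,L_2$ have degrees $4,3,2$,
truncating $A,B,C$ in \eqref{id} to degrees $1,2,3$, respectively, gives a
\emph{cubic} form $\widehat\Omega$. To make the truncation error small, we impose
\begin{equation}\label{six}
A_2=A_3=B_3=B_4=C_4=C_5=0 .
\end{equation}
Let $\rho=|A_5|+|A_6|+|B_6|+|B_7|+|C_6|+|C_7|+|C_8|$. We write $[m]$ for a
convergent series in which all monomials $v^ic^k$ satisfy $i+2k\ge m$.

\begin{lemma}\label{l:rem}
Near the origin, equations \eqref{six} determine $P_1$, $P_2$, $Q_2$, $Q_3$, $R_3$,
$R_4$ as analytic functions of $(v,c)$. For this solution,
\[
A_4=\tfrac54c^2(2c+3v^2)+[8],\qquad B_5=\tfrac52vc^3+[9],
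\]
and the seven coefficients occurring in $\rho$ are $[8]$.
\end{lemma}

\begin{proof}
Give $v,c,P_j,Q_j,R_j$ the weights $1,2,2j,2j-1,2j-2$. The coefficients of $y^j$
in $A$, $QR$ and $\frac12R^2$ are homogeneous of weights $2j-2$, $2j-3$ and $2j-4$.
The other terms of $B_j$ and $C_j$ have weight higher by at least two. Without
those terms, \eqref{six} is the triangular system
\begin{align*}
P_1+c+\tfrac12v^2&=0,& Q_2+vc&=0,& R_3+\tfrac12c^2&=0,\\
P_2+cP_1+vQ_2+R_3&=0,& Q_3+cQ_2+vR_3&=0,& R_4+cR_3&=0,
\end{align*}
with the solution
\begin{align*}
P_1&=-c-\tfrac12v^2,& Q_2&=-vc,& R_3&=-\tfrac12c^2,\\
P_2&=\tfrac32c(c+v^2),& Q_3&=\tfrac32vc^2,& R_4&=\tfrac12c^3 .
\end{align*}
The only omitted linear term is $-Q_3$ in $B_3$, so the implicit function theorem
applies to \eqref{six}. Rescale each variable by $\lambda^{\rm weight}$ and divide
each equation by its lowest power of $\lambda$. This gives equations polynomial in
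$\lambda^2$, equal to the triangular system at $\lambda=0$. Hence the true solution
differs from the displayed one by terms of weight higher by at least two. It
remains to substitute in
\begin{align*}
A_4&=R_4+P_1R_3+cP_2+vQ_3+\tfrac12Q_2^2,\\
B_5&=vR_4+Q_2R_3+cQ_3+[9].
\end{align*}
The last assertion follows from the weights.
\end{proof}

From now on \eqref{six} holds, so $\Omega$ and $\widehat\Omega$ depend on
$(a,v,c)$ and equal $\omega_0$ when $v=c=0$. By \eqref{id},
\begin{equation}\label{trunc}
\widehat\Omega=\Omega-A_4\,\omega_{11}-B_5\,\omega_{12}
+O\big((|v|+|c|)(|A_4|+|B_5|)+\rho\big),
\end{equation}
where
\begin{align*}
\omega_{11}&=(x^3+3x)\,d(y^4)-2y^4\,d(x^3+3x),\\
\omega_{12}&=(x^2+2)\,d(y^5)-\tfrac72y^5\,d(x^2+2).
\end{align*}
Thus a cubic perturbation can imitate these two forms of degree six. We add the
ten cubic forms $\omega_1,\dots,\omega_{10}$ of Table~\ref{tab}, and write
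$I_i=I_{\omega_i}$.

\subsection{Reduction of the twelve integrals to one variable}

We have $I_i=\oint F^{-9/4}\psi_i\,dt$ with $\psi_i=\omega_i(X_0)$. Write
$\psi\simeq\varphi$ if the integrals of $F^{-9/4}\psi\,dt$ and
$F^{-9/4}\varphi\,dt$ agree on all small ovals. Since $\dot F=4\eta F$,
\[
Dg:=\dot g-9\eta g\simeq0
\]
for every function $g$ analytic near ${\rm E_0}$. Put
\[
\Lambda_1=x^8b\log x,\qquad \Lambda_2=x^3(5x+2a)\,b\log x .
\]

\begin{lemma}\label{l:red}
For $1\le i\le12$ we have $\psi_i\simeq\bar\psi_i(x)$, where $\bar\psi_i$ is a
polynomial in $x$ plus a linear combination of $\Lambda_1,\Lambda_2$, and its
leading term as $x\to\infty$ is as in Table~\ref{tab}.
\end{lemma}

\begin{table}[ht]
\centering
\caption{The twelve forms and their leading terms}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$i$&$\omega_i$&top part&leading term of $\bar\psi_i$\\ \hline
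$1$--$4$&$x^{i-1}dx$&&$\frac{18}{9-i}x^i$\\
$5$&$y(y+2x^2)\,dx$&&$9x^5\log x$\\
$6$&$xy\,dx$&$x^2\eta(\eta-x^2)$&$-\frac23x^6$\\
$7$&$x^2y\,dx$&$x^3\eta(\eta-x^2)$&$-x^7$\\
$8$&$xy^2dx$&$x^2\eta(\eta-x^2)^2$&$4x^8$\\
$9$&$y^3dx$&$x\eta(\eta-x^2)^3$&$9x^9\log x$\\
$10$&$y^3dy$&$\frac94\eta(\eta-x^2)^4$&$-\frac{198}5x^{10}$\\
$11$&$\omega_{11}$&$18x(\eta-x^2)^5$&$-288x^{11}$\\
$12$&$\omega_{12}$&$18(\eta-x^2)^6$&$\frac{3978}{11}x^{12}$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Call $j+2k$ the quasi-degree of $x^j\eta^k$. By \eqref{eta},
\begin{equation}\label{rec}
D(x^j\eta^k)=(j+4k-9)x^j\eta^{k+1}+(jb-2kx)x^{j-1}\eta^k-kx^{j+3}b\,\eta^{k-1}.
\end{equation}
This lowers the power of $\eta$ in any monomial other than $x^9\eta$, $x^5\eta^2$
and $x\eta^3$, without raising the quasi-degree. In particular,
\begin{equation}\label{low}
x^j\dot x\simeq\frac9{8-j}\,x^jb\qquad(0\le j\le7),
\end{equation}
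which gives rows $1$--$4$.

We next treat the three exceptional monomials. We have
$D(g\log x)=(Dg)\log x+g\dot x/x$, and
\[
D(x^9)=9x^8b,\qquad D(x^4\dot x)=\big(2x^3(5x+2a)-x^8\big)b .
\]
Therefore
\begin{equation}\label{exc}
x^8\dot x\simeq-9\Lambda_1,\qquad x^3\dot x^2\simeq\Lambda_1-2\Lambda_2 .
\end{equation}
Also, $F^{-5/4}(F+\eta)\,dx=K\,dx/x+\frac15z^5\,dT$. On an oval, $K$ is constant
and $T$ is a function of $z$ by \eqref{sep}, so this form has zero integral. Thus
\[
0\simeq F(F+\eta)\dot x
=x^8\dot x+9x^3\dot x^2+20\eta^2\dot x-(9x^3b+4x^4+18\eta-4)\dot x .
\]
By \eqref{rec} and \eqref{low}, the last product reduces to a polynomial in $x$ of
degree at most $5$. Together with \eqref{exc}, this yields
\begin{equation}\label{exc2}
\begin{gathered}
x^9\eta\simeq-9\Lambda_1-x^8b,\qquad x^5\eta^2\simeq\Lambda_1-2\Lambda_2+\cdots,\\
x\eta^3\simeq\tfrac9{10}\Lambda_2+\cdots,
\end{gathered}
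\end{equation}
where the dots are polynomials in $x$ of degree at most $5$. So every polynomial
of quasi-degree $w$ reduces to a function of the required type, of size
$O(x^w\log x)$. Row $5$ follows from $\psi_5=((\eta-1)^2-x^4)\dot x$, \eqref{low}
and \eqref{exc2}.

Subtracting $D(y^4/4)$, $D((x^3+3x)y^4)$ and $D((x^2+2)y^5)$, respectively, we get
\begin{gather*}
\psi_{10}\simeq\tfrac94\eta y^4,\qquad
\psi_{11}\simeq9\big(2xy-a(x^2+1)\big)y^4,\\
\psi_{12}\simeq9(2y+2-ax)y^5 .
\end{gather*}
After these replacements, $\psi_i$ has quasi-degree $i$ for $i\ge6$, with the top
part shown in the table. For $w\ne9$, \eqref{rec} and \eqref{exc2} give
$x^{w-2k}\eta^k\simeq m_kx^w+o(x^w)$, where $m_k=0$ for odd $k$, and
\[
m_0=1,\qquad m_2=\frac2{w-9},\qquad m_4=\frac{6m_2}{w-5},\qquad
m_6=\frac{10m_4}{w-1}.
\]
The leading coefficients in rows $6,7,8,10,11,12$ are therefore
\begin{gather*}
m_2,\qquad m_2,\qquad -2m_2,\qquad -9(m_2+m_4),\\
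-18(1+10m_2+5m_4),\qquad 18(1+15m_2+15m_4+m_6),
\end{gather*}
evaluated at $w=i$. For $w=9$, up to $O(x^9)$, we have $x^5\eta^2\simeq2x^9\log x$
and $x\eta^4\simeq\frac32x^5\eta^2$, while $x^7\eta$ and $x^3\eta^3$ contribute
nothing. This gives row $9$.
\end{proof}

\subsection{Linear independence}\label{s:ind}

Let $\psi=\sum\mu_i\bar\psi_i$ and $I=\sum\mu_iI_i$. Define an analytic function
$u$ on $(-\sqrt{T_0},\sqrt{T_0})$ by
\[
u(\zeta)\,d\zeta=\xi^{12}\psi(1/\xi)\,d\xi .
\]
Let $\Delta_h$ be the region inside the oval $K=h$. We have
$|\nabla K|=5F^{-9/4}|X_0|$ and $F^{-9/2}|dx\,dy|=\xi^{12}z^{13}|d\xi\,dz|$, so the
coarea formula gives
\[
I(h)=-5\,\frac d{dh}\iint_{\Delta_h}u(\zeta)\,z^{13}\,d\zeta\,dz .
\]
By \eqref{sep}, $\Delta_h$ is symmetric under $\zeta\mapsto-\zeta$, so only the even
part of $u$ contributes. Moreover, $\Delta_h$ is comparable to a disc of radius
$\sqrt{h_0-h}$. Consequently:
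\begin{equation}\label{ord}
\begin{gathered}
\text{if the even part of $u$ has exact order $2m$ at $\zeta=0$,}\\
\text{then $I$ has exact order $m$ at $h_0$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:ind}
The functions $I_1,\dots,I_{12}$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose $I\equiv0$. By \eqref{ord}, $u$ is odd near $0$, and hence on its whole
interval. This means that
\[
\xi^{12}\psi(1/\xi)=f(T(\xi))\,T'(\xi),\qquad 0<\xi<\xi_1,
\]
with the same function $f$ on both sides of the maximum of $T$. At $\xi_1$ the left
side is analytic and $T$ has a simple zero, so $f$ extends analytically to $T=0$.
Now let $\xi\to0$, where $T\sim\frac52\xi^4$. Either $\psi=0$, or $\psi$ is
asymptotic to a nonzero multiple of $x^{9-4j}$ for some integer $j\ge0$, with no
logarithm. By Table~\ref{tab}, the largest $i$ with $\mu_i\ne0$ can only be $1$.
But Green's formula gives $I_1=\pm9\iint_{\Delta_h}F^{-13/4}dx\,dy\ne0$, so
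$\mu_1=0$ too.
\end{proof}

\subsection{$\varepsilon^7$-order analysis}

We can now prove the existence result of~\cite{TY17}.

\begin{theorem}\label{main}
Let $a<-2^{5/4}$, and let $V$ be any neighborhood of ${\rm E_0}$. There are
polynomials $p_k,q_k$, $1\le k\le7$, of degree at most three such that the
displacement function of \eqref{sys} has exact order $\varepsilon^7$ and, for all
small $\varepsilon\ne0$, system \eqref{sys} has $11$ hyperbolic limit cycles in $V$
surrounding the equilibrium.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:ind} and analyticity, the Wronskian of $I_1,\dots,I_{12}$ is nonzero
at some $h_*<h_0$ with $\Delta_{h_*}$ inside $V$. So the Taylor polynomial of
degree $11$ of $I=\sum\mu_iI_i$ at $h_*$ can be prescribed. Choosing it to be
$\prod_{j=1}^{11}(h-h_*-j\delta)$, with $\delta>0$ small, gives $11$ simple zeros of
$I$ near $h_*$. These persist under a small change of $\mu_{12}$, so after
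multiplying by a constant we may assume $\mu_{12}=\frac{135}{16}$. Put
\[
v=\varepsilon,\qquad c=-\tfrac32\varepsilon^2-\tfrac8{45}\mu_{11}\varepsilon^3 .
\]
Lemma~\ref{l:rem} gives
\[
A_4=-\mu_{11}\varepsilon^7+O(\varepsilon^8),\qquad
B_5=-\mu_{12}\varepsilon^7+O(\varepsilon^8),\qquad \rho=O(\varepsilon^8).
\]
Let $\omega_\varepsilon$ be the Taylor polynomial of degree $7$ in $\varepsilon$ of the
cubic form $\widehat\Omega+\varepsilon^7\sum_{i\le10}\mu_i\omega_i$. It defines a
system of the form \eqref{sys}, and by \eqref{trunc},
\[
\omega_\varepsilon=\Omega+\varepsilon^7\sum_{i=1}^{12}\mu_i\omega_i+O(\varepsilon^8).
\]
Since $\Omega$ has a center, \eqref{PP} yields
\[
d(r,\omega_\varepsilon)=5\varepsilon^7\,I(k(r))/k'(r)+O(\varepsilon^8).
\]
Each of the $11$ simple zeros of $I$ therefore gives a hyperbolic limit cycle.
\end{proof}

\section{Perturbations of arbitrary order}

The upper bounds need three more facts. The first concerns multiplicities at the
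center.

\begin{lemma}\label{l:mult}
For $W=10,11,12$, a nontrivial combination of $I_1,\dots,I_W$ vanishes at $h_0$ to
order at most $W$.
\end{lemma}

\begin{proof}
Keep the notation of Section~\ref{s:ind}, and let $m$ be the order of $I$, which is
finite by Lemma~\ref{l:ind}. By \eqref{ord} and Laplace's method, as $s\to+\infty$,
\[
J(s):=\int_0^{\xi_1}T^s\xi^{12}\psi(1/\xi)\,d\xi
=\int(T_0-\zeta^2)^su(\zeta)\,d\zeta
\]
satisfies $|J(s)|\asymp T_0^s\,s^{-m-1/2}$. By Lemma~\ref{l:red},
$\xi^{12}\psi(1/\xi)$ is a combination of the powers $\xi^{j-1}$ with
$13-W\le j\le13$, and of $T'\log\xi$ and $TT'\log\xi$. Put
$\kappa=\frac52\xi_1^4=5^5T_0/4^4$. Euler's Beta integral, preceded in the second
case by an integration by parts, gives
\begin{align*}
\int_0^{\xi_1}T^s\xi^{j-1}d\xi
&=\kappa^s\xi_1^j\,\frac{\Gamma(4s+j)\Gamma(s+1)}{\Gamma(5s+j+1)},\\
\int_0^{\xi_1}T^{s+l-1}T'\log\xi\,d\xi
&=-\kappa^{s+l}\,\frac{\Gamma(4s+4l)\Gamma(s+l)}{\Gamma(5s+5l+1)}\qquad(l=1,2).
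\end{align*}
Each of these is a polynomial in $s$ times
\[
\kappa^s\,\frac{\Gamma(4s+13-W)\Gamma(s+1)}{\Gamma(5s+14)}
\asymp T_0^s\,s^{-W-1/2},
\]
where we used Stirling's formula. So the same is true of $J$. A nonzero polynomial
does not tend to zero, and hence $m\le W$.
\end{proof}

The second fact is that $A_4$ and $B_5$ dominate the truncation error.

\begin{lemma}\label{l:dom}
We have $\rho=o(|A_4|+|B_5|)$ as $(v,c)\to0$.
\end{lemma}

\begin{proof}
This time give $v,c,P_j,Q_j,R_j$ the weights $1,4,4j-2,4j-3,4j-4$. Then
$A_j,B_j,C_j$ have weights at least $4j-6$, $4j-7$, $4j-8$, and their parts of these
weights are obtained by deleting the constant term of $P$. The resulting equations
\eqref{six} are again triangular (see Appendix~B), so the rescaling argument of
Lemma~\ref{l:rem} applies. By the symmetry $Q\mapsto-Q$, the series $A_4$ is even in
$v$ and $B_5$ is odd.

Put $N=|c|+v^4$ and $\nu=|c|+v^2$. A monomial of weight at least $14$ is
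$O(\nu N^3)$. Hence $\rho=O(\nu N^3)$, and
\begin{align*}
A_4&=v^2\alpha(c,v^4)+\tilde\alpha(c,v^4)+O(\nu N^3),\\
B_5&=v\beta(c,v^4)+O(|v|\nu N^3),
\end{align*}
where $\alpha$ is a quadratic form and $\tilde\alpha,\beta$ are cubic forms. By
Lemma~\ref{l:rem}, the coefficient of $c^3$ in both cubic forms is $\frac52$. By
Appendix~B, the coefficients of $\beta$ lie in $\mathbb Z[\frac12]$, and
\[
128\,\alpha(c,1)=480c^2-800c+143 .
\]
This polynomial is primitive, and it is irreducible over $\mathbb Q$ because its
discriminant is $64\cdot5710$. If it shared a root with $\beta(c,1)$, it would divide
$\beta(c,1)$ in $\mathbb Z[\frac12][c]$, by Gauss's lemma. That is impossible, since
$3$ divides $480$ but not $5$.

It suffices to show that $\nu N^3=o(|A_4|+|B_5|)$ along sequences on which
$(c,v^4)/N$ converges. If the limit of $v^4/N$ is positive, then $\alpha$ or $\beta$
is nonzero at the limit point. So $|A_4|+|B_5|$ is at least a constant times
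$|v|^{13}$, whereas $\nu N^3=O(v^{14})$. If $v^4/N\to0$, then $N\sim|c|$ and
\[
A_4=(\tfrac52+o(1))c^3+(\tfrac{15}4+o(1))v^2c^2,\qquad B_5=(\tfrac52+o(1))vc^3 .
\]
Along a subsequence, either $v^2/c\to0$, and then $|A_4|\asymp N^3$; or $\nu=O(v^2)$,
and then $|B_5|\asymp|v|N^3$. The claim follows in both cases.
\end{proof}

The third fact is that our family contains all nearby cubic systems.

\begin{lemma}\label{l:nf}
Every cubic system near $X_0$ is obtained from a form
\[
\omega=\widehat\Omega(a',v,c)+\textstyle\sum_{i\le10}\mu_i\omega_i
\]
by an affine change of coordinates and a constant rescaling of time, both near the
identity. Here $a'-a$, $v$, $c$ and the $\mu_i$ are small, and all parameters depend
analytically on the system.
\end{lemma}

\begin{proof}
There are $20$ parameters and $20$ coefficients, so we check that the differential
is injective. Consider the ten variations $\vartheta$ given by the affine changes,
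the time scale, $a'$, $v$ and $c$. They have $I_\vartheta\equiv0$: the first eight are
tangent to families of centers, and so are the last two, because
$\widehat\Omega-\Omega$ has no linear terms in $(v,c)$. By Lemma~\ref{l:ind}, it is
enough to show that these ten variations are independent. The triangular table in
Appendix~B shows this.
\end{proof}

Put $\mu_{11}=-A_4$, $\mu_{12}=-B_5$ and $\mu=(\mu_1,\dots,\mu_{12})$. Combining
\eqref{PP}, \eqref{trunc} and Lemma~\ref{l:dom}, we obtain
\begin{equation}\label{all}
d(r,\omega)=\sum_{i=1}^{12}\mu_i\Phi_{\omega_i}(r)+o(|\mu|)
\qquad(\omega\to\omega_0),
\end{equation}
and $d\equiv0$ if $\mu=0$. In particular, by Lemma~\ref{l:ind}, the equilibrium of
\eqref{sys} is a center up to order $\varepsilon^k$ if and only if
$\mu=O(\varepsilon^{k+1})$. We arrive at the following result.

\begin{theorem}\label{upper}
Let $a<-2^{5/4}$. There is a neighborhood $U$ of ${\rm E_0}$ with the following
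properties.
\begin{enumerate}
\item[\rm(i)] Every cubic system sufficiently close to $X_0$ has at most $11$ limit
cycles in $U$. Thus the cyclicity of ${\rm E_0}$ among cubic systems is exactly $11$.
\item[\rm(ii)] If the displacement function of \eqref{sys} is not $O(\varepsilon^7)$,
then \eqref{sys} has at most $10$ limit cycles in $U$ for small $\varepsilon$. If it
is not $O(\varepsilon^3)$, there are at most $9$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W\in\{10,11,12\}$. Since $k(r)$ has a nondegenerate maximum at $0$,
Lemma~\ref{l:mult} shows that a nontrivial combination of
$\Phi_{\omega_1},\dots,\Phi_{\omega_W}$ has order at most $2W-1$ at $r=0$. By
compactness of the unit sphere and Hurwitz's theorem, there is $r_0>0$ such that all
these combinations have at most $2W-1$ zeros in the disc $|r|\le r_0$. Choose $U$ so
small that limit cycles in $U$ correspond to zeros with $|r|<r_0/2$.

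Consider a sequence of forms $\omega\to\omega_0$ as in Lemma~\ref{l:nf}, with
$\mu\ne0$. Passing to a subsequence, assume that $\mu/|\mu|\to\mu^*$. Suppose that
$\mu_i^*=0$ for $i>W$. By \eqref{all} and Hurwitz's theorem, $d$ eventually has at
most $2W-1$ zeros in $|r|<r_0/2$. One zero is $r=0$ and each limit cycle accounts for
two, so there are at most $W-1$ limit cycles. Taking $W=12$ proves (i), the lower
bound being Theorem~\ref{main}.

In (ii), the parameters $v,c,\mu$ are analytic in $\varepsilon$ and vanish at $0$. We
apply Lemma~\ref{l:rem}. If $c'(0)\ne0$, then $A_4$ has exact order $\varepsilon^3$
and $B_5=O(\varepsilon^4)$. If $c'(0)=0$, then $B_5=O(\varepsilon^7)$. So
$\mu_{12}^*=0$ unless $\mu=O(\varepsilon^7)$, and we may take $W=11$. Finally, $A_4$
and $B_5$ are always $O(\varepsilon^3)$, so in the last case we may take $W=10$.
\end{proof}

\begin{rmk}
The bounds $9$ and $10$ are attained at orders $\varepsilon$ and $\varepsilon^3$. To
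see this, repeat the proof of Theorem~\ref{main} with $v=c=0$, and with $v=0$,
$c=\varepsilon$, respectively. Also, by Lemma~\ref{l:mult} with $W=12$ and $W=11$,
some combination $I$ has exact order $12$ at $h_0$, it has $\mu_{12}\ne0$, and its
lower Taylor coefficients can be varied independently. This corresponds to the
nonvanishing of the eleventh $\varepsilon^7$-order focus value and of the Jacobian
determinant in~\cite{TY17}.
\end{rmk}

\begin{rmk}
The curve $A_4=0$ has the branches
\[
c\sim-\tfrac32v^2\qquad\text{and}\qquad c\sim\tfrac1{120}(100\pm\sqrt{5710})\,v^4,
\]
on which $B_5$ has orders $7$ and $13$ in $v$. Taking $v$ of order $\varepsilon^m$
accounts for the orders $7m$ and $13m$ in the two patterns of~\cite{TY17}, whose
tables we do not reproduce. By Appendix~B, the variations $v$ and $c$ add $2vx^2y$
and $3cxy^2$ to $\dot x$. Putting $v=a_{21}/2$ and $c=a_{12}/3$ turns the branches
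into $a_{12}\sim-\frac98a_{21}^2$ and
$a_{12}\sim\frac1{640}(100\pm\sqrt{5710})a_{21}^4$. These are the conditions found
there by computer, which gives an independent check of our arithmetic.
\end{rmk}

\section{Conclusion}

The eleven limit cycles of \Zol's center come from twelve first-order integrals.
Ten of them belong to cubic forms. The other two belong to the error made in
truncating a Darboux system to degree three, and order seven is the first order at
which the second of these can take part. The same twelve integrals control every
cubic perturbation, so eleven is the exact cyclicity.

\section*{Appendix A}

For $a=0$, the coefficients of $dR$, $dQ$, $dP$ and $dx$ in
$\frac14\mathcal G\,d\mathcal F-\frac15\mathcal F\,d\mathcal G$ are, respectively,
\begin{align*}
&\mathcal G-x\mathcal F=Px^3+Qx^2+(R+3P^2)x+5PQ,\\
&x\mathcal G-(x^2+P)\mathcal F=Qx^3+(R-P^2)x^2+PQx-4PR-2P^3,\\
&(x^2+P)\mathcal G-(x^3+2Px+Q)\mathcal F\\
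&\qquad=Rx^3-2PQx^2+(P^3-3PR-4Q^2)x+3P^2Q-4QR,\\
&(x^3+2Px+Q)\mathcal G-(x^4+3Px^2+2Qx+R+P^2)\mathcal F\\
&\qquad=-6A(x^2+P)-7Bx-8C .
\end{align*}
The first three equal
\begin{gather*}
PL_3+QL_2+Rx,\qquad QL_3+(R-P^2)L_2-2PQx-6A,\\
RL_3-2PQL_2+(P^3-Q^2)x-6Ax-7B,
\end{gather*}
as \eqref{id} requires. The constant $a$ adds $\frac a4d\mathcal F$ to both sides.

\section*{Appendix B}

This appendix is used only in Section~4.

For Lemma~\ref{l:dom}, delete the constant term of $P$ and, by homogeneity, put
$v=1$. The equations $A_2=B_3=A_3=C_4=B_4=C_5=0$ give, in this order,
\begin{align*}
P_1&=-\tfrac12,\qquad Q_2=P_1^2-c=\tfrac14-c,\qquad P_2=-Q_2-cP_1=\tfrac32c-\tfrac14,\\
R_3&=-\tfrac12c^2+P_2+2P_1Q_2-\tfrac14P_1^4=-\tfrac12c^2+\tfrac52c-\tfrac{33}{64},\\
Q_3&=Q_2^2-R_3+2P_1P_2=\tfrac32c^2-\tfrac92c+\tfrac{53}{64},\\
R_4&=-cR_3+P_1(Q_2^2+2Q_3)+2P_2Q_2-P_1^3P_2 .
\end{align*}
All of these lie in $\mathbb Z[\frac12][c]$, and hence so does $\beta(c,1)$. Moreover,
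\[
\alpha(c,1)=\tfrac12Q_2^2+Q_3+P_1R_3+cP_2
=\tfrac{15}4c^2-\tfrac{25}4c+\tfrac{143}{128}.
\]

For Lemma~\ref{l:nf}, an affine vector field $Y$ gives the variation $[Y,X_0]$. The
variations of $c$ and $v$ are obtained from \eqref{id} with
$(\delta P,\delta Q,\delta R)=(-y,0,y^2)$ and $(0,y,0)$. Each pivot below occurs in
its own row and in no later row.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|}
\hline
variation&first component&pivot\\ \hline
$c$&$3xy^2+3xy-x+a(2y-x^2-1)$&$xy^2$\\
$y\partial_x$&$-3y^2-3x^2y-3y-2+a(x^3+2x)$&$y^2$\\
$v$&$2x^2y-x^2+y+ax-2$&$x^2y$\\
$\partial_x$&$3x^2+y+3$&$y$\\
$x\partial_y$&$x^2$&$x^2$\\
$\partial_y$&$x$&$x^2$ in the second component\\
time scale&$x^3+xy+3x+a$&$x$\\
$y\partial_y$&$xy$&$xy$\\
$x\partial_x$&$2x^3-a$&$x^3$\\
$a'$&$1$&$1$\\ \hline
\end{tabular}
\end{center}
The second component for $\partial_y$ is $6x^2+8y+6$. Those of the last four rows
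involve only monomials occurring in $\dot y$, and $x^2$ is not among them.

\end{document}
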